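\documentclass[paper=a4,DIV=12,11pt]{scrartcl}
\usepackage[USenglish]{babel}
\addtokomafont{disposition}{\rmfamily}
\addtokomafont{descriptionlabel}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,listings}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\lstlistingname}{Algorithm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{problemdef}[1]{\begin{description}\item[{\normalfont #1:}]}{\end{description}}

\let\emptyset\varnothing
\let\phi\varphi
\DeclarePairedDelimiter{\card}{\lvert}{\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\compl}{compl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
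\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\on}[1]{\langle #1\rangle}
\newcommand{\prob}[1]{\textnormal{\textsc{#1}}}
\newcommand{\algo}[1]{\textnormal{\texttt{#1}}}

\title{Tight Bounds for Finding Small Weight Isomorphisms with Additional Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Arvind, K\"obler, Kuhnert and Tor\'an studied the problem of finding an isomorphism between two hypergraphs that moves exactly $k$~vertices and satisfies a CNF formula~$F$ whose variables stand for statements ``$u$~is mapped to~$v$''. They solved it in time $(d(k^k+\card{F})!)^{\Oh(k^2)}\poly(N)$, where $d$~is the hyperedge size, $\card{F}$~the number of variables and $N$~the input size. We give a deterministic algorithm with running time
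\[
  \bigl(\min\{d,k\}+\card{F}/k\bigr)^{\Oh(k)}\poly(N).
\]
\begin{itemize}
\item The hyperedge size is thus not needed as a parameter: the time is at most $k^{\Oh(k)}2^{\card{F}}\poly(N)$ for all hypergraphs.
\item For graphs the time is at most $2^{\Oh(k)}2^{\card{F}}\poly(N)$. This also improves Schweitzer's $k^{\Oh(k)}\poly(N)$ bound for unconstrained isomorphisms that move at most $k$~vertices.
\item Within the same time, the algorithm avoids an arbitrarily large set of forbidden pairs and minimizes an arbitrary additive cost. In particular, Lubiw's \prob{Isomorphism With Restrictions} is fixed-parameter tractable in the number of moved vertices alone.
\item Under the Exponential Time Hypothesis, the bounds $d^{\Oh(k)}$, $k^{\Oh(k)}$ and $(\card{F}/k)^{\Oh(k)}$ are each optimal up to the constant in the exponent.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

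The Graph Isomorphism problem (\prob{GI}) can be solved in quasi-polynomial time~\cite{Ba16}, but simple side conditions on the isomorphism make it \textsf{NP}-complete. Lubiw~\cite{Lub81} proved this for \prob{Isomorphism With Restrictions}, where the input includes a set~$R$ of vertex pairs and the isomorphism may not map~$u$ to~$v$ for any $(u,v)\in R$. Klav\'ik, Knop and Zeman~\cite{KKZ16} determined the complexity of this problem on many graph classes.

For two graphs on the same vertex set, another natural condition is a bound on the \emph{weight} of the isomorphism, i.e., on the number of vertices it moves. Schweitzer~\cite{Schw} gave an algorithm that finds an isomorphism of weight at most~$k$ in $k^{\Oh(k)}\poly(N)$ time, where $N$~is the input size. Arvind, K\"obler, Kuhnert and Tor\'an~\cite{AKKT17} extended fixed-parameter tractability to hypergraphs and to automorphisms of weight exactly~$k$. They use the hyperedge size~$d$ or the color class size as a second parameter, which can be dropped when $d$~is polylogarithmic in~$N$. For arbitrary hypergraphs, their algorithm for small weight automorphisms needs a \prob{GI}~oracle; see~\cite{AKKT21}.

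In~\cite{AKKT17b}, the same authors combined both kinds of conditions. A permutation $\pi\in\Sym(V)$ assigns the value~$1$ to the variable~$x_{u,v}$ if $u^\pi=v$, and the value~$0$ otherwise. Their problem \prob{Exact-CNF-HGI} asks whether two hypergraphs on~$V$ have an isomorphism of weight exactly~$k$ whose assignment satisfies a given CNF formula~$F$. Their main theorem solves it in time
\[
  \bigl(d(k^k+\card{F})!\bigr)^{\Oh(k^2)}\poly(N),
\]
where $\card{F}$ counts the variables occurring in~$F$. To our knowledge, this is the best previous result. It is doubly exponential in~$k$, it needs $d$ as a parameter, and every forbidden pair contributes to the parameter~$\card{F}$.

In this paper we remove all three limitations. We consider the following more general problem.

\begin{problemdef}{\prob{Min-Cost-CNF-HGI}}
The input consists of hypergraphs $X_1$ and~$X_2$ on a vertex set~$V$, a CNF formula~$F$ in the variables~$x_{u,v}$, a set $R\subseteq V\times V$, costs $\gamma\colon V\times V\to\mathbb{Z}$ in binary, and an integer $k\ge2$. Among the isomorphisms~$\sigma$ from~$X_1$ to~$X_2$ that have weight exactly~$k$, satisfy~$F$ and have $(u,u^\sigma)\notin R$ for all~$u$, find one that minimizes $\sum_{u\in V}\gamma(u,u^\sigma)$, or report that there is none.
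\end{problemdef}

Our main result (Theorem~\ref{thm:main}) is that this problem can be solved in time
\[
  \bigl(\min\{d,k\}+\card{F}/k\bigr)^{\Oh(k)}\poly(N).
\]
The degree of the polynomial is an absolute constant, and $R$ and~$\gamma$ only enter through~$N$.

In Section~\ref{sec:bounded}, we treat isomorphisms of weight at most~$k$. A hypergraph with $m$~hyperedges is determined by the degrees of its vertex sets of size at most $r=\min\{d,\lfloor\log 2m\rfloor\}$, and all our algorithms depend on~$r$ instead of~$d$. Like Schweitzer, we branch on vertices where the two inputs differ. However, we never guess the image of a vertex. We maintain cosets of candidate permutations, and bound the depth of the search by the length of subgroup chains in~$\Sym(k)$. This gives the running time $r^{\Oh(k)}\poly(N)$.

In Section~\ref{sec:cells}, we analyze large orbits. The algorithm of~\cite{AKKT17b} shrinks such orbits, which is justified by passing to a conjugate of the solution. Conjugation preserves neither costs nor large sets of forbidden pairs. We show instead that a sufficiently large alternating action comes from a full wreath product, over which one can optimize directly. In Section~\ref{sec:mincost}, we use this to find a cheapest automorphism with a prescribed support of size~$n$ in $r^{\Oh(n)}\poly(N)$ time.

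In Section~\ref{sec:exact}, we prove the main result. The key step concerns automorphisms of weight at most~$k$ that do not split into automorphisms with disjoint supports. Each of them either cyclically permutes some cells of such a wreath product, or has its support in a computable list of $r^{\Oh(k)}\card{V}$ sets. These pieces are assembled by color coding~\cite{AYZ95}.

In Section~\ref{sec:lower}, we prove matching lower bounds under the Exponential Time Hypothesis. They already hold for \prob{Exact-CNF-HGI}.

\section{Preliminaries}\label{sec:prelim}

Our notation for permutation groups follows~\cite{AKKT17b}; see~\cite{DM96} for background. Logarithms are to base~$2$. Permutations act from the right, so $\pi\sigma$ applies $\pi$~first. The \emph{support} $\supp(\pi)$ is the set of points moved by~$\pi$, and its size is the \emph{weight} of~$\pi$. The \emph{complexity} $\compl(\pi)$ is the sum of $\ell-1$ over the lengths~$\ell$ of all cycles of~$\pi$. Note that $\compl(\pi)\le\card{\supp(\pi)}\le2\compl(\pi)$. For $C\subseteq V$, we identify $\Sym(C)$ with the group of permutations of~$V$ whose support lies in~$C$.

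For $G\le\Sym(V)$ and $C\subseteq V$, we write $G_{[C]}$ for the pointwise and $G_{\{C\}}$ for the setwise stabilizer of~$C$, and we put $G\on{C}=G\cap\Sym(C)$. An orbit is \emph{nontrivial} if it has at least two points. A \emph{top system} of a nontrivial orbit is a $G$-invariant partition of it into at least two blocks on which $G$~acts primitively. Groups are given by generators. Orders, orbits, top systems, pointwise stabilizers and kernels of actions can be computed in polynomial time, and coset representatives of a subgroup in time polynomial in the degree and the index~\cite{Ser03}.

The groups $\Alt(\Omega)$ and $\Sym(\Omega)$ are the \emph{giants} on~$\Omega$. In degree at least~$5$, every nontrivial normal subgroup of a giant is a giant. In degree at least~$7$, every isomorphism between two giants is induced by a unique bijection between their domains.

A group $G\le\Sym(V)$ is \emph{$r$-closed} if it contains every permutation~$\rho$ with the following property: for each $T\subseteq V$ with $\card{T}\le r$, some element of~$G$ agrees with~$\rho$ on~$T$. If $G$ is $r$-closed, then so is the subgroup that stabilizes each set of a given family. This applies to pointwise stabilizers and to kernels of actions on top systems.

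We use the following known results.

\begin{theorem}[{\cite{Luk99}}]\label{thm:luks}
The coset of isomorphisms between two hypergraphs on $n$~vertices, and the intersection of two cosets in $\Sym(n)$, can be computed in $2^{\Oh(n)}$ time.
\end{theorem}

By treating one color at a time, we can thus compute in $2^{\Oh(n)}$ time the coset of all permutations that transform one given coloring of the subsets of an $n$-set into another. Here and below, a coset may be empty.

\begin{theorem}[{\cite{Ba86}}]\label{thm:chain}
A strictly decreasing chain of subgroups of $\Sym(n)$ has at most $2n$~steps.
\end{theorem}

\begin{theorem}\label{thm:primitive}
There is a positive integer~$a$ such that the following holds for every primitive group~$G$ of degree~$M$ that is not a giant.
\begin{enumerate}[nosep,label=(\alph*)]
\item $\card{G}\le4^M$.
\item If $G$ has a nontrivial element of weight at most~$s$, then $M\le as^2$.
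\end{enumerate}
\end{theorem}

Part~(a) is due to Praeger and Saxl~\cite{PS80}. Part~(b) is due to Bochert for $2$-transitive groups and to Babai~\cite{Ba81} for the others; see~\cite[Sections 5.3 and~5.4]{DM96}.

A \emph{hypergraph} is a pair $X=(V,E)$ with $E\subseteq\mathcal{P}(V)$, given by listing its hyperedges. We write $\Iso(X,Y)$ for the set of isomorphisms from~$X$ to~$Y$, and $\Aut(X)=\Iso(X,X)$. The \emph{degree} $\deg_X(T)$ of a set $T\subseteq V$ is the number of hyperedges that contain~$T$. Throughout, $d\ge2$ and $m\ge2$ are the least integers such that each input hypergraph has at most $m$~hyperedges, all of size at most~$d$. When hypergraphs are under discussion, we put
\[
  r=\min\{d,\lfloor\log 2m\rfloor\}\ge2.
\]

For $\gamma\colon V\times V\to\mathbb{Z}$, the \emph{cost} of a permutation~$\pi$ is $\gamma(\pi)=\sum_{u\in V}\gamma(u,u^\pi)$. For a permutation~$\rho$, let $\gamma_\rho(u,v)=\gamma(u,v^\rho)$, so that $\gamma(\pi\rho)=\gamma_\rho(\pi)$. To \emph{forbid} some pairs means to raise their cost to $2\card{V}\max\card{\gamma}+1$. After this change, every permutation that uses a forbidden pair is more expensive than every permutation that does not.

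\section{Bounded weight}\label{sec:bounded}

In this section, we develop a search procedure that locates the supports of isomorphisms of small weight. We first show that small sets suffice to tell two hypergraphs apart. The proof uses the well-known halving argument for witness sets, cf.~\cite{KLRS96}.

\begin{lemma}\label{lem:witness}
Let $\mathcal{A}$ and $\mathcal{A}'$ be different multisets of subsets of~$U$, each with at most $m$~members, all of size at most~$d$. Then we can find in polynomial time a set $T\subseteq U$ with $\card{T}\le r$ that is contained in different numbers of members of $\mathcal{A}$ and of~$\mathcal{A}'$.
\end{lemma}
\begin{proof}
Let $f(e)$ be the multiplicity of~$e$ in~$\mathcal{A}$ minus its multiplicity in~$\mathcal{A}'$, and let $\hat f(T)=\sum_{e\supseteq T}f(e)$. We need a small set~$T$ with $\hat f(T)\ne0$. An inclusion-maximal set~$T$ with $f(T)\ne0$ has $\hat f(T)\ne0$ and $\card{T}\le d$.

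For the other bound, start with the at most $2m$ sets~$e$ that have $f(e)\ne0$. As long as two of them remain, pick a point on which they differ, split the remaining sets according to whether they contain this point, and keep the smaller part. This ends with a single set~$e_0$. The chosen points form a set~$Z$ with $\card{Z}\le\log2m$, and inclusion-exclusion gives
\[
  0\ne f(e_0)=\sum_{e:\,e\cap Z=e_0\cap Z}f(e)=\sum_{e_0\cap Z\subseteq T\subseteq Z}(-1)^{\card{T\setminus e_0}}\hat f(T).
\]
One of these at most $2m$ terms is nonzero.
\end{proof}

Let $X$ and $Y$ be hypergraphs on~$V$. We say that $\rho\in\Sym(V)$ \emph{respects} a set $T\subseteq V$ if $\deg_X(T)=\deg_Y(T^\rho)$. An isomorphism respects all sets. Applying Lemma~\ref{lem:witness} to the hyperedges of~$X$ and the $\rho$-preimages of the hyperedges of~$Y$ gives a converse.

\begin{corollary}\label{cor:closed}
A permutation that respects all sets of size at most~$r$ is in $\Iso(X,Y)$. In particular, $\Aut(X)$ is $r$-closed.
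\end{corollary}

\begin{definition}
For $\pi\in\Sym(V)$ and $C\subseteq V$, the \emph{shortcut} $\pi_C\in\Sym(C)$ maps each $u\in C$ to the first of the points $u^\pi,u^{\pi^2},\dotsc$ that lies in~$C$.
\end{definition}

\begin{lemma}\label{lem:cut}
Let $\pi'=\pi\pi_C^{-1}$. Then every cycle of~$\pi'$ has at most one point in~$C$, the supports of $\pi'$ and~$\pi_C$ lie in $\supp(\pi)$, and $\compl(\pi)=\compl(\pi')+\compl(\pi_C)$.
\end{lemma}
\begin{proof}
A cycle of~$\pi$ that misses~$C$ is also a cycle of~$\pi'$. Now take a cycle of length~$\ell$ with $i\ge1$ points in~$C$, and cut it in front of each of these points. Each of the resulting $i$~segments forms a cycle of~$\pi'$. These cycles contribute $\ell-i$ to $\compl(\pi')$, and the corresponding cycle of~$\pi_C$ contributes $i-1$ to $\compl(\pi_C)$.
\end{proof}

A shortcut of an isomorphism~$\pi$ need not be an isomorphism. The next lemma shows that its first failure points to a further vertex moved by~$\pi$. It develops the cycle arguments of Schweitzer~\cite{Schw}.

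\begin{lemma}\label{lem:shortcut}
Let $\pi\in\Iso(X,Y)$, $C\subseteq V$ and $j\ge0$. Suppose that $\pi_C$ respects all sets~$T$ with $\card{T\cap C}<j$. Then it respects all sets~$T$ with $\card{T\cap C}=j$ and $T\cap\supp(\pi)\subseteq C$.
\end{lemma}
\begin{proof}
Let $\pi'=\pi\pi_C^{-1}$. For every set~$Z$ we have $\deg_X(Z)=\deg_Y(Z^{\pi'\pi_C})$. Hence the differences $\deg_X(Z)-\deg_Y(Z^{\pi_C})$ sum to zero as $Z$~ranges over the orbit of~$T$ under the powers of~$\pi'$.

Consider a member $Z\ne T$ of this orbit. A power of~$\pi'$ fixes $T\setminus C$ pointwise, and by Lemma~\ref{lem:cut} it maps each point of $T\cap C$ either to itself or out of~$C$. Thus $\card{Z\cap C}<j$, and the difference for~$Z$ is zero by assumption. So the difference for~$T$ is zero as well.
\end{proof}

The search maintains a set~$C$ of vertices that are assumed to be moved and a disjoint set~$W$ of vertices that are assumed to be fixed. Let $I_{-1}(C)=\Sym(C)$, and for $0\le j\le r$ let
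\begin{align*}
I_j(C)&=\{\rho\in I_{j-1}(C)\mid\rho\text{ respects all }T\subseteq V\text{ with }\card{T\cap C}=j\},\\
J_j(C,W)&=\{\rho\in I_{j-1}(C)\mid\rho\text{ respects all }T\subseteq C\cup W\text{ with }\card{T\cap C}=j\}.
\end{align*}
Then $I_j(C)\subseteq J_j(C,W)$, and $I_r(C)=\Iso(X,Y)\cap\Sym(C)$ by Corollary~\ref{cor:closed}.

\begin{lemma}\label{lem:cosets}
The sets $I_j(C)$ and $J_j(C,W)$ are cosets, and they can be computed in $2^{\Oh(\card{C})}\poly(N)$ time. If they differ, then in the same time we can find $\rho\in J_j(C,W)$, a set $A\subseteq C$ of size~$j$ and a set $T\subseteq V\setminus C$ of size at most~$r$ such that $\rho$~does not respect $A\cup T$.
\end{lemma}
\begin{proof}
For $A\subseteq C$ and $U\subseteq V\setminus C$, let $L_X(A,U)$ be the multiset of the sets $e\cap U$, where $e$~ranges over the hyperedges of~$X$ that contain~$A$. A set $T\subseteq U$ lies in exactly $\deg_X(A\cup T)$ of its members. By Lemma~\ref{lem:witness}, a permutation $\rho\in\Sym(C)$ respects $A\cup T$ for all $T\subseteq U$ if and only if $L_X(A,U)=L_Y(A^\rho,U)$. We use these multisets, with $U=V\setminus C$ or $U=W$ as appropriate, as colors of the sets $A\subseteq C$ of size at most~$j$. Theorem~\ref{thm:luks} then yields both cosets.

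If they differ, we find $\rho\in J_j(C,W)\setminus I_j(C)$ by testing the representative of $J_j(C,W)$ and its products with the generators. Some~$A$ of size~$j$ has $L_X(A,V\setminus C)\ne L_Y(A^\rho,V\setminus C)$, and Lemma~\ref{lem:witness} provides~$T$.
\end{proof}

\begin{lstlisting}[caption={$\algo{Locate}_{X,Y,k}(C,W,t)$},label=alg:locate]
if $I_j(C)=J_j(C,W)$ for all $j\in\{0,\dotsc,r\}$ then output $C$
else
    choose $j$ with $I_j(C)\ne J_j(C,W)$ and compute $\rho,A,T$ by Lemma $\text{\ref{lem:cosets}}$
    if $\card{C}<k$ then
        for $v\in T\setminus W$ do $\algo{Locate}_{X,Y,k}(C\cup\{v\},W,t)$
    if $t<2k(r+1)$ then $\algo{Locate}_{X,Y,k}(C,W\cup T,t+1)$
\end{lstlisting}

\begin{theorem}\label{thm:locate}
Let $C_0\subseteq V$ with $\card{C_0}\le k$. Then $\algo{Locate}_{X,Y,k}(C_0,\emptyset,0)$ runs in $r^{\Oh(k)}\poly(N)$ time and outputs $r^{\Oh(k)}$ sets of size at most~$k$. For every $\pi\in\Iso(X,Y)$ of weight at most~$k$ with $C_0\subseteq\supp(\pi)$, it outputs a set~$C$ with $C_0\subseteq C\subseteq\supp(\pi)$ and $\pi_C\in\Iso(X,Y)$.
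\end{theorem}
\begin{proof}
Let $S=\supp(\pi)$. Call a node of the recursion tree \emph{consistent} if $C\subseteq S$ and $W\cap S=\emptyset$. The root is consistent.

Suppose that a consistent node outputs~$C$. If $\pi_C\in I_{j-1}(C)$, then Lemma~\ref{lem:shortcut} gives $\pi_C\in J_j(C,W)=I_j(C)$. By induction $\pi_C\in I_r(C)$, so $\pi_C$ is an isomorphism. It remains to show that such a node is reached.

From a consistent node without output we proceed as follows. If there is $v\in T\cap S$, then $v\notin C\cup W$ and $\card{C}<k$, and we go to the child that adds~$v$ to~$C$. Otherwise we go to the child that adds~$T$ to~$W$. Both steps preserve consistency. We have to show that the second one is needed at most $2k(r+1)$ times, so that the test on~$t$ never blocks it.

For $0\le i\le r$, let $P_i(W)$ be the set of permutations in $\Sym(S)$ that respect all $Z\subseteq S\cup W$ with $\card{Z\cap S}\le i$. This is a coset of the subgroup of $\Sym(S)$ that preserves $\deg_X$ on these sets~$Z$, and it contains~$\pi$. It does not depend on~$C$, and it can only shrink when $W$~grows.

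Consider a step of the second kind, with $j,\rho,A,T$ as in the algorithm. We claim that $\rho\in P_j(W)$. Indeed, a set $Z\subseteq S\cup W$ with $\card{Z\cap S}\le j$ either has $\card{Z\cap C}<j$, or it has $\card{Z\cap C}=j$ and lies in $C\cup W$. In both cases it is respected by $\rho\in J_j(C,W)$. On the other hand, $\rho\notin P_j(W\cup T)$, because $\rho$~does not respect $A\cup T$ and $(A\cup T)\cap S=A$. Thus each step of the second kind strictly shrinks one of the $r+1$ nonempty cosets~$P_i$. By Theorem~\ref{thm:chain}, this happens at most $2k(r+1)$ times.

Regarding the time bound, a path in the recursion tree has at most $k$~steps that enlarge~$C$, with at most $r$~choices each, and at most $2k(r+1)$ other steps. So the number of nodes is at most
\[
  (k+1)\bigl(2k(r+1)+1\bigr)\binom{k(2r+3)}{k}r^k=r^{\Oh(k)}.
\]
Each node takes $2^{\Oh(k)}\poly(N)$ time by Lemma~\ref{lem:cosets}.
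\end{proof}

Taking $C_0=\emptyset$ and computing $I_r(C)$ for each output~$C$, we obtain the following.

\begin{corollary}\label{cor:atmost}
In $r^{\Oh(k)}\poly(N)$ time we can find an isomorphism of weight at most~$k$ between two hypergraphs, or determine that there is none.
\end{corollary}

\section{Cell systems}\label{sec:cells}

This section contains the group theory behind our algorithms. Here $r\ge2$ is an arbitrary integer. The following notion is a finite analogue of the decomposition of cellular structures in model theory; see e.g.~\cite{BL19}.

\begin{definition}\label{def:cells}
Let $G\le\Sym(V)$ be $r$-closed. Let $\cD$ be a set of at least $r+2$ disjoint subsets of~$V$, called \emph{cells}, each of which is labeled bijectively with $1,\dotsc,c$ for the same $c\ge1$. A permutation is \emph{pure} if it permutes the cells, preserves the labels and fixes all points outside $\bigcup\cD$. We call $\cD$ a \emph{cell system} of~$G$ if $G$~contains all pure permutations.
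\end{definition}

In a cell system, the groups $G\on{D}$ for $D\in\cD$ are conjugate under pure permutations, so they all induce the same group $H\le\Sym(c)$ on the labels. Let $\Wr(\cD)$ be the subgroup of~$G$ generated by these groups and the pure permutations. This is the wreath product $H\wr\Sym(\cD)$: its elements permute the cells arbitrarily, transform the labels of each cell by an independently chosen element of~$H$, and fix all other points.

The next lemma shows that a single fixed cell separates a cell system from the remaining points.

\begin{lemma}\label{lem:split}
Let $\cD$ be a cell system of an $r$-closed group~$G$ with cell size~$c$, and let $G'=\Wr(\cD)\times G_{[\bigcup\cD]}$.
\begin{enumerate}[nosep,label=(\alph*)]
\item If $g\in G$ permutes the cells and fixes one of them pointwise, then $g\in G'$.
\item If all elements of~$G$ permute the cells, then $G'$ has index at most~$c!$ in~$G$.
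\end{enumerate}
\end{lemma}
\begin{proof}
For~(a), let $g$ fix $D_0$ pointwise. After multiplying~$g$ with a pure permutation, we may assume that it stabilizes every cell. Let $D\ne D_0$ be a cell and let $h\in\Sym(D)$ be the restriction of~$g$ to~$D$. It suffices to show $h\in G$.

Let $\tau$ be the pure transposition of $D$ and~$D_0$. The element $g\tau g^{-1}\tau$ of~$G$ agrees with~$h$ on~$D$ and has its support in $D\cup D_0$. Conjugating it by pure permutations, we obtain for every cell $D'\ne D$ an element of $G\on{D\cup D'}$ that agrees with~$h$ on~$D$. Given a set~$T$ of at most $r$~points, we can choose $D'$ disjoint from~$T$, as $\card{\cD}\ge r+2$. The corresponding element agrees with~$h$ on~$T$. Since $G$ is $r$-closed, $h\in G$.

For~(b), fix a cell~$D$. The group $G'$ is transitive on the cells, and it contains $G_{[D]}$ by~(a). Hence $[G:G']=[G_{\{D\}}:G'_{\{D\}}]\le[G_{\{D\}}:G_{[D]}]\le c!$.
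\end{proof}

We next show that a giant action on sufficiently many sets yields a cell system.

\begin{lemma}\label{lem:giant}
Let $G$ be $r$-closed and let $\cD$ be a set of $M\ge2c+r+8$ disjoint sets of size $c\ge1$. Let $L\le G\on{\bigcup\cD}$ permute these sets and induce a giant on~$\cD$. Then, given~$L$, we can compute in polynomial time labels that turn~$\cD$ into a cell system of~$G$.
\end{lemma}
\begin{proof}
For $\cE\subseteq\cD$, we abbreviate $L\on{\bigcup\cE}$ to $L\on{\cE}$.

\begin{claim}
If $\card{\cE}\ge c+4$, then $L\on{\cE}$ induces a giant on~$\cE$.
\end{claim}
We use downward induction, starting from $\cE=\cD$. Suppose the claim holds for $\cE\cup\{D\}$, where $D\notin\cE$. The setwise stabilizer of~$D$ in $L\on{\cE\cup\{D\}}$ induces a giant on~$\cE$, and it contains $L\on{\cE}$ as a normal subgroup of index at most $c!<\card{\cE}!/2$. So $L\on{\cE}$ induces a nontrivial normal subgroup of a giant of degree at least~$5$. This proves the claim.

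Let $D_0,D_1\in\cD$ be distinct. Choose a set $\cE\subseteq\cD$ of size $c+4$ that contains both, and choose $g\in L\on{\cE}$ with $D_0^g=D_1$. Let $\tau$ be the involution that agrees with~$g$ on~$D_0$, agrees with~$g^{-1}$ on~$D_1$, and fixes all other points. We show that $\tau\in G$.

Let $\cF=\cD\setminus\cE$, so $\card{\cF}\ge c+r+4$, and let $L_i=L\on{\cF\cup\{D_i\}}$ for $i=0,1$. If $h\in L_0$, then $\tau$ and~$g$ agree on $\supp(h)$, so $\tau h\tau=g^{-1}hg\in G$. Similarly, $\tau h\tau=ghg^{-1}\in G$ for $h\in L_1$.

Now let $T$ be a set of at most $r$~points, and choose distinct $D_2,D_3\in\cF$ that are disjoint from~$T$. By the claim, some $h_0\in L_0$ maps $D_0$ to~$D_2$, and some $h_1\in L_1$ maps $D_1$ to~$D_3$ and stabilizes~$D_2$. Put $x=h_0h_1$. Then $\tau x\tau\in G$, and therefore $(x^{-1}\tau x)\tau\in G$. The support of $x^{-1}\tau x$ is $D_2\cup D_3$, so $(x^{-1}\tau x)\tau$ agrees with~$\tau$ on~$T$. As $G$ is $r$-closed, it follows that $\tau\in G$.

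Finally, fix~$D_0$ and label it arbitrarily. For each $D_1\ne D_0$, compute~$\tau$ as above and use it to copy the labels to~$D_1$. These involutions generate all pure permutations.
\end{proof}

To apply this lemma, we have to collect all orbits that take part in a given giant action. Let $K\le\Sym(V)$, and fix a top system $\cB(\Omega)$ for each nontrivial orbit~$\Omega$ of~$K$. Adapting a notion from~\cite{AKKT17b}, we call two nontrivial orbits \emph{linked} if the actions of~$K$ on their top systems have the same kernel. The next lemma is a variant of the lemmas on linked orbits in~\cite[Section~4]{AKKT17b}; compare also the unaffected stabilizers of~\cite{Ba16}.

\begin{lemma}\label{lem:linked}
Let $\Omega$ be a nontrivial orbit of~$K$ with $M=\card{\cB(\Omega)}\ge7$, and let $U$ be the union of the orbits linked to~$\Omega$. Suppose that all blocks of the fixed top systems have fewer than $M$~points, and that $K$~induces a giant on each of these systems that has at least $M$~blocks. Then we can compute in polynomial time a $K$-invariant partition~$\cD$ of~$U$ into $M$~sets, each consisting of one block from every orbit linked to~$\Omega$, such that $K\on{U}$ induces a giant on~$\cD$.
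\end{lemma}
\begin{proof}
Let $\phi$ be the action of~$K$ on $\cB(\Omega)$. It maps every normal subgroup of~$K$ to the trivial group or to a giant. Let $\Omega'$ be a nontrivial orbit, let $\phi'$ be the action on $\cB(\Omega')$, and let $M'=\card{\cB(\Omega')}$.
\begin{description}
\item[Case 1: $\Ker(\phi')\le\Ker(\phi)$.]
Then $\phi(K)$ is a quotient of $\phi'(K)$, so $M'!\ge M!/2$ and $M'\ge M$. Hence $\phi'(K)$ is a giant. As its proper quotients have order at most~$2$, the two kernels are equal, i.e., $\Omega'$ is linked to~$\Omega$. The two giants are isomorphic, which gives $M'=M$ and a unique $K$-equivariant bijection from $\cB(\Omega)$ to $\cB(\Omega')$. We find it by trying all images of one block.
\item[Case 2: $\Ker(\phi')\not\le\Ker(\phi)$.]
Then $\Omega'$ is not linked to~$\Omega$, and $\phi(\Ker(\phi'))$ is a giant. The group $\Ker(\phi')/K_{[\Omega']}$ embeds into a direct product of symmetric groups of degree less than~$M$, so $\Alt(M)$ is not among its composition factors. Thus $\phi(K_{[\Omega']})$ is nontrivial, and hence a giant.
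\end{description}
The bijections from Case~1 define~$\cD$. If two normal subgroups of~$K$ are mapped to giants by~$\phi$, then so is their intersection, because it contains their commutator and $\Alt(M)$ is perfect. As $K\on{U}$ is the intersection of~$K$ and the groups $K_{[\Omega']}$ from Case~2, it induces a giant on $\cB(\Omega)$, and thus on~$\cD$.
\end{proof}

\section{Minimum cost in closed groups}\label{sec:mincost}

We now show how to find a cheapest element of an $r$-closed group of degree~$n$ without enumerating up to $n!$ elements. As in Luks's method~\cite{Luk82}, we split the group into cosets of the kernel of its action on a top system. Whenever this would be too expensive, there is a cell system that can be split off.

\begin{lstlisting}[caption={$\algo{MinCost}_r(K,\gamma)$},label=alg:mincost]
Input: An $r$-closed group $K\le\Sym(n)$ and a cost function $\gamma$
Output: An element of $K$ of minimum cost
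if $K=\{\id\}$ then return $\id$
compute a top system $\cB(\Omega)$ of each nontrivial orbit $\Omega$; let $b(\Omega)$ be its block size
if some $\Omega$ has $\card{\cB(\Omega)}<2b(\Omega)+r+8$, or $K$ does not induce a giant on $\cB(\Omega)$, then
    $K'\leftarrow{}$the kernel of $K$ on $\cB(\Omega)$  // Case 1
else
    choose $\Omega$ with $\card{\cB(\Omega)}$ maximal; compute $U$ and $\cD$ by Lemma $\text{\ref{lem:linked}}$; $c\leftarrow\card{U}/\card{\cD}$
    if $\card{\cD}<2c+r+8$ then
        $K'\leftarrow{}$the kernel of $K$ on $\cB(\Omega)$  // Case 2
    else
        turn $\cD$ into a cell system of $K$ by Lemma $\text{\ref{lem:giant}}$; $K'\leftarrow\Wr(\cD)\times K_{[U]}$  // Case 3
for each coset $K'\rho$ of $K'$ in $K$ do
    in Cases 1 and 2, record $\algo{MinCost}_r(K',\gamma_\rho)\cdot\rho$
    in Case 3, find $w\in\Wr(\cD)$ minimizing $\gamma_\rho$ and record $w\cdot\algo{MinCost}_r(K_{[U]},\gamma_\rho)\cdot\rho$
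return the cheapest recorded permutation
\end{lstlisting}

\begin{theorem}\label{thm:mincost}
For $r\ge2$, Algorithm~\ref{alg:mincost} finds an element of minimum cost in an $r$-closed group of degree~$n$ in $r^{\Oh(n)}\poly(N)$ time.
\end{theorem}
\begin{proof}
The groups in the recursive calls are again $r$-closed. If Case~1 does not apply, then $K$~induces a giant on each top system, and each block has fewer points than its system has blocks. So the hypotheses of Lemma~\ref{lem:linked} hold for the chosen orbit. In Case~3, Lemma~\ref{lem:giant} applies with $G=K$ and $L=K\on{U}$. The groups $\Wr(\cD)$ and $K_{[U]}$ move disjoint sets of points, so they can be optimized independently. Correctness follows by induction.

To find~$w$ in Case~3, we compute for each ordered pair $(D,D')$ of cells, including $D=D'$, the cheapest map from $D$ to~$D'$ that transforms the labels by an element of~$H$. Since $c\le\card{\cD}$, there are at most $c!\le2^{c^2}\le2^n$ maps to try. It then remains to solve an assignment problem on the cells, which takes polynomial time.

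Each recursive call increases the number of orbits, so the depth is at most~$n$. It therefore suffices to show that, along any path of the recursion, the values $\log[K:K']$ sum to $\Oh(n\log r)$. We distribute these values among the points. Let $M=\card{\cB(\Omega)}$ and
\[
  f(x)=\frac{\log(2x+r+8)}{x}.
\]
The function~$f$ is decreasing for $x\ge1$.
\begin{description}
\item[Case 1:] Let $b=b(\Omega)$. Either $M<2b+r+8$ and $[K:K']\le M^M$, or $[K:K']\le4^M$ by Theorem~\ref{thm:primitive}(a). In both situations $\log[K:K']\le Mb\,f(b)$. We charge $f(b)$ to each point of~$\Omega$.
\item[Case 2:] Here $\log[K:K']\le M\log M\le Mc\,f(c)$ and $\card{U}=Mc$. To each point of~$U$ we charge $f(b)$, where $b\le c$ is the size of its block. Note that $K'$~stabilizes all blocks in~$U$, as their orbits are linked to~$\Omega$.
\item[Case 3:] Lemma~\ref{lem:split}(b) gives $\log[K:K']\le c^2\le\card{U}$. We charge~$1$ to each point of~$U$.
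\end{description}
A point that is charged in Case~3 is fixed by all later groups, so it is not charged again. After a point is charged $f(b)$ in Case~1 or~2, its orbit has at most $b$~points. Thus its block has at most $b/2$ points when it is charged the next time. Consequently, the total charge of a point is at most $1+\sum_{i\ge0}f(2^i)=\Oh(\log r)$.
\end{proof}

For $G=\Aut(X)$ and $C\subseteq V$, the group $G\on{C}$ is $r$-closed by Corollary~\ref{cor:closed}, and Lemma~\ref{lem:cosets} computes it. We can view it as a group of degree~$\card{C}$ and forbid the pairs $(u,u)$ for $u\in C$. This gives the following.

\begin{corollary}\label{cor:support}
Given a hypergraph~$X$, costs~$\gamma$ and $C\subseteq V$, we can find a cheapest automorphism with support exactly~$C$, or determine that there is none, in $r^{\Oh(\card{C})}\poly(N)$ time.
\end{corollary}

\section{Exact weight}\label{sec:exact}

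In this section, we solve \prob{Min-Cost-CNF-HGI}. Most of the work goes into finding a cheapest automorphism of weight exactly~$k$. Fix a hypergraph~$X$ on~$V$, and let $G=\Aut(X)$ and $k\ge2$.

\begin{definition}
Let $\sigma\in G\setminus\{\id\}$.
\begin{enumerate}[nosep,label=(\alph*)]
\item $\sigma$ is \emph{atomic} if there is no $C\subsetneq\supp(\sigma)$ with $\sigma_C\in G\setminus\{\id\}$.
\item $\sigma$ is \emph{indecomposable} if it is not a product of two elements of $G\setminus\{\id\}$ with disjoint supports.
\end{enumerate}
\end{definition}

Atomic automorphisms play the role of the automorphisms of minimal complexity in~\cite{AKKT17}, and the next lemma corresponds to~\cite[Lemma~2.2]{AKKT17}.

\begin{lemma}\label{lem:decompose}
Every $\pi\in G$ is a product $\sigma_1\dotsm\sigma_\ell$ of atomic automorphisms with $\bigcup_i\supp(\sigma_i)=\supp(\pi)$ and $\sum_i\card{\supp(\sigma_i)}\le2\card{\supp(\pi)}$.
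\end{lemma}
\begin{proof}
If $\pi\ne\id$ is not atomic, then $\pi=(\pi\pi_C^{-1})\pi_C$ for some~$C$ such that both factors are in $G\setminus\{\id\}$. By Lemma~\ref{lem:cut} and induction on the complexity, we obtain atomic factors whose supports lie in $\supp(\pi)$ and whose complexities sum to $\compl(\pi)$. Both assertions follow.
\end{proof}

For $2\le s\le k$ and distinct $u,v\in V$, let $\cS(u,v,s)$ be the family of $r^{\Oh(s)}$ sets that is output by $\algo{Locate}_{X,X,s}(\{u,v\},\emptyset,0)$. Let $G^{(s)}$ be the group generated by the automorphisms of weight at most~$s$. It is a normal subgroup of~$G$.

\begin{lemma}\label{lem:atoms}
If $\sigma$ is atomic, has weight at most~$s$ and maps $u$ to $v\ne u$, then $\supp(\sigma)\in\cS(u,v,s)$. Generators of $G^{(s)}$ can be computed in $r^{\Oh(s)}\poly(N)$ time.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:locate}, there is $C\in\cS(u,v,s)$ with $\{u,v\}\subseteq C\subseteq\supp(\sigma)$ and $\sigma_C\in G$. As $\sigma_C$ maps $u$ to~$v$, it is nontrivial, so $C=\supp(\sigma)$. Together with Lemma~\ref{lem:decompose}, this shows that $G^{(s)}$ is generated by the groups $G\on{C}$ with $C\in\bigcup_{u\ne v}\cS(u,v,s)$. We compute these groups by Lemma~\ref{lem:cosets}.
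\end{proof}

To use this lemma in a search, we need to limit the choices for~$v$ when $u$~is known. We show that all large orbits of $G^{(s)}$ come from cell systems. Let $M_s=as^2+s+r+8$, where $a$~is the constant from Theorem~\ref{thm:primitive}.

\begin{lemma}\label{lem:systems}
For $2\le s\le k$, we can compute in $r^{\Oh(s)}\poly(N)$ time a set~$\fD_s$ of cell systems of~$G$ such that the sets $\bigcup\cD$ for $\cD\in\fD_s$ are pairwise disjoint and the following holds.
\begin{enumerate}[nosep,label=(\alph*)]
\item Each $\cD\in\fD_s$ has more than $s$~cells. They have size at most $s/2$ and are permuted transitively by~$G^{(s)}$.
\item Each orbit of $G^{(s)}$ outside these systems has at most $sM_s$ points.
\item If $\pi\in G$ fixes a cell of $\cD\in\fD_s$ pointwise, then $\pi\in\Wr(\cD)\times G_{[\bigcup\cD]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=G^{(s)}$, and compute a top system for each nontrivial orbit of~$K$. On each top system, some element of weight at most~$s$ acts nontrivially. It moves at least two blocks, so the blocks have size at most $s/2$. Call an orbit \emph{large} if its top system has at least $M_s$~blocks. By Theorem~\ref{thm:primitive}(b), $K$~induces a giant on the top system of every large orbit.

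From each class of linked large orbits, pick one and apply Lemma~\ref{lem:linked} to it. This yields a partition~$\cD$ of the union~$U$ of this class into at least $M_s$ sets of some size~$c$, on which $K\on{U}$ induces a giant. Again some element of weight at most~$s$ moves two of these sets. So $2c\le s$ and $\card{\cD}\ge2c+r+8$, and Lemma~\ref{lem:giant} turns~$\cD$ into a cell system of~$G$. Let $\fD_s$ consist of these systems. Then (a) and~(b) hold.

For~(c), let $\pi$ fix the cell~$D$ pointwise. Every cell has the form $D^x$ with $x\in K$. As $K$ is normal in~$G$, the set $D^{x\pi}=D^{\pi^{-1}x\pi}$ is a cell as well. Thus $\pi$ permutes the cells, and Lemma~\ref{lem:split}(a) applies.
\end{proof}

If $u$ lies in a cell of a system in~$\fD_s$, let $Q_s(u)$ be this cell. Otherwise, let $Q_s(u)$ be the $G^{(s)}$-orbit of~$u$. In both cases $\card{Q_s(u)}\le sM_s$.

\begin{lemma}\label{lem:dichotomy}
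Let $\sigma$ be atomic of weight $s\le k$. Then $u^\sigma\in Q_s(u)$ for all $u\in V$, or $\supp(\sigma)$ is the union of two cells of a system in~$\fD_s$.
\end{lemma}
\begin{proof}
As $\sigma\in G^{(s)}$, the first alternative holds unless $\sigma$ maps a cell~$D$ of some $\cD\in\fD_s$ to another cell~$D'$. In this case, let $C=D\cup D'\subseteq\supp(\sigma)$. Since $\card{\cD}>s$, some cell is fixed pointwise by~$\sigma$. By Lemma~\ref{lem:systems}(c), $\sigma$~agrees on $\bigcup\cD$ with some $w\in\Wr(\cD)$. The shortcut~$\sigma_C$ maps $D$ to~$D'$ like~$w$, and $D'$ to~$D$ like a power of~$w$. So it is a nontrivial element of $\Wr(\cD)\le G$. As $\sigma$ is atomic, $C=\supp(\sigma)$.
\end{proof}

Let $\cD\in\fD_s$ for some $s\le k$. A \emph{rotation} of~$\cD$ is an element of $\Wr(\cD)$ that permutes some $t\ge2$ cells cyclically and fixes all points outside these cells. The next lemma is the core of the algorithm.

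\begin{lemma}\label{lem:supports}
In $r^{\Oh(k)}\poly(N)$ time we can compute a family~$\cU$ of $r^{\Oh(k)}\card{V}$ sets of size at most~$k$ such that every indecomposable automorphism of weight at most~$k$ is a rotation or has its support in~$\cU$.
\end{lemma}
\begin{proof}
For $u\in V$ and $1\le p\le4k$, we define a list $\cL(u,p)$ of sets that are available at~$u$ for the \emph{price}~$p$. It has two kinds of entries.
\begin{enumerate}[label=(\roman*)]
\item If $2\le p\le k$, it contains the sets in $\cS(u,v,p)$ for all $v\in Q_p(u)\setminus\{u\}$.
\item For each $c\le k/2$ such that $u$ lies in a system $\cD\in\fD_{2c}$ with cell size~$c$, it contains all unions of $t\ge1$ cells of~$\cD$, where $ct+\lceil2^{-c}\card{\cD}\rceil=p$.
\end{enumerate}
There are at most $pM_p\,r^{\Oh(p)}=r^{\Oh(p)}$ entries of kind~(i). In~(ii), the value $c\le p$ determines both $\cD$ and~$t$, and the binomial theorem gives
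\[
  \binom{\card{\cD}}{t}\le2^{ct}(1+2^{-c})^{\card{\cD}}\le\exp\bigl(ct+2^{-c}\card{\cD}\bigr)\le\exp(p).
\]
Hence $\card{\cL(u,p)}\le r^{\Oh(p)}$.

A \emph{run} starts with a set~$U$ consisting of one unmarked vertex. Each step takes the first unmarked vertex $u\in U$ in a fixed order of~$V$. It either marks~$u$ for the price~$1$, or it adds the vertices of a set in $\cL(u,p)$ to~$U$ for the price~$p$. Let $\cU$ consist of all sets~$U$ of size at most~$k$ that are reached by runs of total price at most~$5k$. There are at most $2^{5k}$ possible sequences of prices, and $r^{\Oh(p)}$ options for a step of price~$p$. So there are $r^{\Oh(k)}\card{V}$ such runs, and we can enumerate them in the claimed time.

Now let $\pi$ be an indecomposable automorphism that is not a rotation and whose support~$S$ has size at most~$k$. Write $\pi=\sigma_1\dotsm\sigma_\ell$ as in Lemma~\ref{lem:decompose}, and let $S_i=\supp(\sigma_i)$ and $s_i=\card{S_i}$. Then $\sum_is_i\le2k$ and $\ell\le k$. The sets~$S_i$ form a connected hypergraph on~$S$. Otherwise we could sort the factors by components, as permutations with disjoint supports commute, and $\pi$~would not be indecomposable.

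If the first alternative of Lemma~\ref{lem:dichotomy} holds for~$\sigma_i$, then $S_i\in\cL(u,s_i)$ for every $u\in S_i$ by Lemma~\ref{lem:atoms}. In this case we call~$S_i$ a \emph{piece} of price~$s_i$. Otherwise, $S_i$~is the union of two cells of size $c=s_i/2$ of a system $\cD\in\fD_{2c}$, and we say that $\sigma_i$ \emph{uses}~$\cD$.

\begin{claim}
If some $\sigma_i$ uses~$\cD$, then every cell of~$\cD$ intersects~$S$.
\end{claim}
Otherwise $\pi\in\Wr(\cD)\times G_{[\bigcup\cD]}$ by Lemma~\ref{lem:systems}(c). Then the restriction of~$\pi$ to the complement of $\bigcup\cD$ is an automorphism, and so is its restriction to each of its cycles of cells. As $\pi$ is indecomposable, only one of these restrictions is nontrivial. Since $S\supseteq S_i$ contains two cells, it belongs to a cycle of at least two cells. Thus $\pi$ is a rotation, a contradiction. This proves the claim.

For each used system~$\cD$, we merge the supports of all factors that use~$\cD$ into a single piece. If it consists of $t$~cells of size~$c$, we give it the price $p=ct+\lceil2^{-c}\card{\cD}\rceil$. For fixed~$c$, the cells of the used systems with cell size~$c$ are pairwise disjoint, as these systems all belong to~$\fD_{2c}$. By the claim, there are at most $k$ such cells in total. Hence the total price of all pieces is at most
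\[
  \sum_{i=1}^\ell s_i+\ell+\sum_{c\ge1}2^{-c}k\le4k.
\]

The pieces still form a connected hypergraph on~$S$, and a piece of price~$p$ belongs to $\cL(u,p)$ for each of its vertices~$u$. Consider the run that starts at a vertex of~$S$, and that adds all remaining pieces containing the current vertex before marking this vertex. It ends with $U=S$ and has total price at most $4k+k$. So $S\in\cU$.
\end{proof}

The following algorithm uses a perfect hash family $\mathcal{H}_{V,k}$. This is a set of functions $h\colon V\to[k]$ such that every $k$-subset of~$V$ is mapped bijectively by one of them. Such a family can be constructed in $2^{\Oh(k)}\poly(\card{V})$ time~\cite{AYZ95}. We say that a set has \emph{type} $I\subseteq[k]$ if $h$~maps it bijectively onto~$I$. The type of a permutation is the type of its support.

\begin{lstlisting}[caption={$\algo{Min-Cost-HGA}(X,k,\gamma)$},label=alg:hga]
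Input: A hypergraph $X$ on $V$, an integer $k$ and a cost function $\gamma$
Output: A cheapest automorphism of $X$ of weight $k$, or $\bot$ when there is none
if $k=0$ then return $\id$
if $k<2$ or $k>\card{V}$ then return $\bot$
replace $\gamma$ by the function $(u,v)\mapsto\gamma(u,v)-\gamma(u,u)$
compute $\fD_2,\dotsc,\fD_k$ and $\cU$  // Lemmas $\text{\ref{lem:systems}}$ and $\text{\ref{lem:supports}}$
for $C\in\cU$ do
    $\alpha(C)\leftarrow{}$a cheapest automorphism with support $C$, when one exists  // Corollary $\text{\ref{cor:support}}$
for $h\in\mathcal{H}_{V,k}$ do
    for $\emptyset\ne I\subseteq[k]$ do
        $\beta(I)\leftarrow{}$a cheapest permutation of type $I$ among the $\alpha(C)$ and all rotations, when one exists
    record a cheapest product $\beta(I_1)\dotsm\beta(I_q)$ over the partitions $I_1,\dotsc,I_q$ of $[k]$, when one exists
return the cheapest recorded permutation, or $\bot$ when nothing was recorded
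\end{lstlisting}

\begin{theorem}\label{thm:hga}
Algorithm~\ref{alg:hga} finds a cheapest automorphism of weight exactly~$k$, or determines that there is none, in $r^{\Oh(k)}\poly(N)$ time.
\end{theorem}
\begin{proof}
The replacement of~$\gamma$ changes the costs of all permutations by the same amount. Afterwards, fixed points have cost~$0$, so the cost is additive on products of permutations with disjoint supports. The factors of a recorded product have disjoint types, so the product is an automorphism of weight~$k$.

Conversely, let $\pi$ be an automorphism of weight~$k$. Write it as a product of indecomposable automorphisms $\pi_1,\dotsc,\pi_q$ with disjoint supports. Consider a function~$h$ that is injective on $\supp(\pi)$. The types $I_1,\dotsc,I_q$ of the factors partition~$[k]$. By Lemma~\ref{lem:supports}, each $\beta(I_j)$ exists and costs at most $\gamma(\pi_j)$. So the product recorded for~$h$ costs at most $\gamma(\pi)$.

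For the time bound, we have to explain how to find a cheapest rotation of type~$I$ of a system~$\cD$. For distinct cells $D$ and~$D'$, let $\omega(D,D')$ be the minimum of $\sum_{u\in D}\gamma(u,u^w)$ over all $w\in\Wr(\cD)$ with $D^w=D'$. The maps in question are the elements of $G\on{D}$, followed by the label-preserving bijection from $D$ to~$D'$. As $\card{D}\le k$, Lemma~\ref{lem:cosets} and Theorem~\ref{thm:mincost} give $\omega(D,D')$ and an optimal map in $r^{\Oh(k)}\poly(N)$ time.

In the wreath product, the maps on different cells can be chosen independently. So a cheapest rotation through the cells $D_1,\dotsc,D_t$, in this order, costs $\omega(D_1,D_2)+\dotsb+\omega(D_t,D_1)$. Let $\lambda(D_1,D,I)$ be the minimum $\omega$-length of a path of distinct cells from $D_1$ to~$D$ whose union has type~$I$, or $\infty$ if there is no such path. Only cells on which $h$ is injective need to be considered. For $D=D_1$, the value is~$0$ if $I=h(D_1)$ and $\infty$ otherwise. For $D\ne D_1$, it is $\infty$ unless $h(D)\subseteq I$, in which case
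\[
  \lambda(D_1,D,I)=\min_{D'\ne D}\bigl(\lambda(D_1,D',I\setminus h(D))+\omega(D',D)\bigr).
\]
Minimizing $\lambda(D_1,D,I)+\omega(D,D_1)$ over all $D\ne D_1$ yields the desired rotation. This takes $2^k\poly(N)$ time. Finally, a cheapest product is found in $3^k\poly(N)$ time by dynamic programming over the subsets of~$[k]$.
\end{proof}

We can now turn to isomorphisms. We use the reduction to automorphisms from~\cite[Section~4]{AKKT17b}, expressing its side conditions by forbidden pairs. Note that the condition $u^\sigma=v$ amounts to forbidding all pairs $(u,v')$ with $v'\ne v$.

\begin{lstlisting}[caption={$\algo{Min-Cost-CNF-HGI}(X_1,X_2,k,F,R,\gamma)$},label=alg:hgi]
Input: An instance of $\prob{Min-Cost-CNF-HGI}$
Output: A cheapest solution $\sigma$, or $\bot$ when there is none
$\pi\leftarrow{}$an element of $\Iso(X_1,X_2)$ of weight at most $k$  // Corollary $\text{\ref{cor:atmost}}$
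if there is no such $\pi$ then return $\bot$
for each satisfying assignment $\eta$ of $F$ that differs from that of $\id$ in at most $2k$ variables do
    for all disjoint $U,I\subseteq\supp(\pi)$ do
        obtain $\gamma'$ from $\gamma$ by forbidding the pairs in $R$ and all pairs excluded by these conditions:
            $u^\sigma=v\Leftrightarrow\eta(x_{u,v})=1$ whenever $x_{u,v}$ occurs in $F$,
            $u^\sigma=u$ on $U$, $\;u^\sigma=u^\pi$ on $I$, and $u^\sigma\notin\{u,u^\pi\}$ on $\supp(\pi)\setminus(U\cup I)$
        $\phi\leftarrow\algo{Min-Cost-HGA}(X_1,\,k+\card{U}-\card{I},\,\gamma'_\pi)$
        if $\phi\ne\bot$ and $\sigma=\phi\pi$ uses no forbidden pair then record $\sigma$
return the cheapest recorded permutation, or $\bot$ when nothing was recorded
\end{lstlisting}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:hgi} solves \prob{Min-Cost-CNF-HGI}, and in particular \prob{Exact-CNF-HGI}, in time
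\[
  \bigl(\min\{d,k\}+\card{F}/k\bigr)^{\Oh(k)}\poly(N).
\]
Its running time is also bounded by $\min\{d,k\}^{\Oh(k)}\,2^{\card{F}}\poly(N)$.
\end{theorem}
\begin{proof}
The isomorphisms from $X_1$ to~$X_2$ are the products $\sigma=\phi\pi$ with $\phi\in\Aut(X_1)$, and $\phi$ fixes~$u$ if and only if $u^\sigma=u^\pi$. Consider one iteration of the loops. If $\sigma$ uses no forbidden pair, then it avoids~$R$ and satisfies~$F$. Moreover, $\supp(\sigma)$ contains~$I$ and is disjoint from~$U$, and $\supp(\phi)=(\supp(\sigma)\setminus I)\cup U$. So $\sigma$ has weight~$k$ if and only if $\phi$ has weight $k+\card{U}-\card{I}$. By Theorem~\ref{thm:hga}, the iteration records a cheapest isomorphism of weight~$k$ that uses no forbidden pair, provided that there is one.

Now let $\sigma$ be a solution. Its assignment differs from that of~$\id$ only in the $2k$~variables $x_{u,u}$ and $x_{u,u^\sigma}$ with $u\in\supp(\sigma)$. Hence there is a choice of $\eta$, $U$ and~$I$ for which $\sigma$ uses no forbidden pair. This proves correctness.

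There are at most $3^k$ choices for $(U,I)$. The number of assignments to test is at most $2^{\card{F}}$, and it is also at most
\[
  \sum_{i\le2k}\binom{\card{F}}{i}\le\binom{\card{F}+2k}{2k}\le\bigl(2+\card{F}/k\bigr)^{\Oh(k)}.
\]
Each call to Algorithm~\ref{alg:hga} asks for weight at most~$2k$, so it takes $r^{\Oh(k)}\poly(N)$ time, as does the computation of~$\pi$. If $r\le k$, then $r\le\min\{d,k\}$. Otherwise $k<r\le d$, and
\[
  r^k=k^k(r/k)^k\le k^k2^r\le2m\,k^k.
\]
In both cases $r^{\Oh(k)}\le\min\{d,k\}^{\Oh(k)}\poly(N)$, and the two time bounds follow.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, we show that the terms in the bound of Theorem~\ref{thm:main} are necessary. By the sparsification lemma~\cite{IPZ01}, the Exponential Time Hypothesis (ETH) implies that there is $\delta>0$ such that satisfiability of $3$-CNF formulas with $\mu$~clauses cannot be decided in $\Oh(2^{\delta\mu})$ time. Our reduction combines parity gadgets in the style of~\cite{CFI92} with the grouping technique that is common in lower bounds of this form~\cite{LMS18}.

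\begin{theorem}\label{thm:lower}
Assuming ETH, there is $\varepsilon>0$ such that \prob{Exact-CNF-HGI} cannot be solved
\begin{enumerate}[nosep,label=(\alph*)]
\item in $d^{\varepsilon k}\poly(N)$ time for empty~$F$ and hyperedge size at most~$d$, for any fixed $d\ge2$;
\item in $k^{\varepsilon k}\poly(N)$ time for empty~$F$ and arbitrary hypergraphs;
\item in $\kappa^{\varepsilon k}\poly(N)$ time for edgeless graphs and $\card{F}\le\kappa k$, for any fixed $\kappa\ge8$.
\end{enumerate}
The same holds if the weight is only required to be at most~$k$.
\end{theorem}
\begin{proof}
Let $\Psi$ be a $3$-CNF formula with $\mu$~clauses, where $\mu$ is large, and let $g\ge1$ be an integer to be chosen later. Split the clauses into $q=\lceil\mu/g\rceil$ groups of at most $g$~clauses. Let $Z_i$ be the set of those assignments to the variables of the $i$th group that satisfy all its clauses. Then $\card{Z_i}\le8^g$, and we may assume $Z_i\ne\emptyset$. Let $Z$ be the disjoint union of the~$Z_i$. The formula~$\Psi$ is satisfiable if and only if we can choose pairwise compatible assignments, one from each~$Z_i$.

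For~(c), take $g=\lfloor\frac13\log\kappa\rfloor$, the edgeless graph on~$Z$, and $k=q\ge2$. Let $F$ consist of the clauses $\bigvee_{z\in Z_i}\lnot x_{z,z}$ for all~$i$, and the clauses $x_{z,z}\lor x_{z',z'}$ for all incompatible $z,z'\in Z$. Then $\card{F}\le8^gk\le\kappa k$. Every set of $k$~vertices is the support of an automorphism, so there is a solution if and only if $\Psi$ is satisfiable. As $k\log\kappa\le6\mu+6g$, part~(c) follows for small~$\varepsilon$.

For (a) and~(b), we set up linear equations over~$\mathbb{F}_2$ in unknowns $\xi_z$ for $z\in Z$. For each~$i$, we take the equation $\sum_{z\in Z_i}\xi_z=1$. For each variable~$y$ of~$\Psi$, we list the groups in which it occurs. For consecutive groups $i,j$ in this list, we take the equation $\sum_z\xi_z=0$, where $z$~ranges over the assignments in $Z_i\cup Z_j$ that set $y$ to~$1$. We omit equations without unknowns. This gives at most $4\mu$ equations with at most $2\cdot8^g$ unknowns each. Every solution has at least $q$~nonzero entries. The solutions with exactly $q$~nonzero entries correspond to the choices of pairwise compatible assignments.

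We encode these equations by two vertex-colored hypergraphs. There is a color class $\{z^0,z^1\}$ for each $z\in Z$, and a color class $\{v_Q\}$ for each equation~$Q$. Suppose $Q$ reads $\sum_{z\in Z_Q}\xi_z=b_Q$. For $\theta\in\mathbb{F}_2^{Z_Q}$, the set $\{v_Q\}\cup\{z^{\theta_z}\mid z\in Z_Q\}$ is a hyperedge of~$X_1$ if $\sum_z\theta_z=0$, and a hyperedge of~$X_2$ if $\sum_z\theta_z=b_Q$. A color-preserving permutation is described by the vector~$\xi$ that indicates which pairs $\{z^0,z^1\}$ it swaps. It is an isomorphism if and only if $\xi$~solves the equations. So for $k=2q$ the following holds:
\begin{quote}
$(*)$\quad If $\Psi$ is satisfiable, there is an isomorphism of weight exactly~$k$. Otherwise there is no isomorphism of weight at most~$k$.
\end{quote}
The hyperedges have size at most $2\cdot8^g+1\le2^{5g}$.

To obtain colored graphs, we take $g=1$, so that there are $\Oh(\mu)$ hyperedges. We add two disjoint sets $E_1$ and~$E_2$ of new vertices that represent the hyperedges of $X_1$ and~$X_2$. We replace $X_i$ by its incidence graph together with the isolated vertices~$E_{3-i}$. In the $i$th graph, $E_i$~gets a first new color and $E_{3-i}$ a second one. The isomorphisms between these graphs are the extensions of the previous ones, and they all exchange $E_1$ and~$E_2$. Thus $(*)$ holds for $k=2q+\card{E_1}+\card{E_2}=\Oh(\mu)$.

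In both constructions, we remove the colors as follows. For each color we add two hubs, each joined to $k+1$ private leaves. In~$X_i$, we also join both hubs to all vertices that have this color in~$X_i$. All new edges have size~$2$. An isomorphism of weight at most~$k$ fixes a leaf of each hub, and thus each hub. The vertices of a color are the common neighbors of its two hubs, so such an isomorphism restricts to a color-preserving one. Conversely, color-preserving isomorphisms extend by the identity. Hence $(*)$ is preserved. The resulting instance can be constructed in time $2^{\Oh(8^g)}\poly(\mu)$, which also bounds~$N$.

It remains to choose~$g$. For~(a) with $d<32$ we use the graphs, for which $k\log d=\Oh(\mu)$. For $d\ge32$ we use the hypergraphs with $g=\lfloor\frac15\log d\rfloor$, which gives $k\log d\le20\mu+20g$. In both cases $N=\poly(\mu)$. For~(b) we use the hypergraphs with $g=\lfloor\frac16\log\mu\rfloor$, which gives $N=2^{\Oh(\sqrt{\mu})}$ and $k\log k=\Oh(\mu)$. The constants in the terms $\Oh(\mu)$ are absolute. So for sufficiently small~$\varepsilon$, an algorithm as in (a) or~(b) would decide satisfiability of~$\Psi$ in $\Oh(2^{\delta\mu})$ time.
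\end{proof}

\begin{thebibliography}{AKKT17b}

\bibitem[AKKT17a]{AKKT17}
V.~Arvind, J.~K\"obler, S.~Kuhnert, and J.~Tor\'an.
Parameterized complexity of small weight automorphisms.
In \emph{Proc.\ STACS 2017}, LIPIcs~66, 7:1--7:13.

\bibitem[AKKT17b]{AKKT17b}
V.~Arvind, J.~K\"obler, S.~Kuhnert, and J.~Tor\'an.
Finding small weight isomorphisms with additional constraints is fixed-parameter tractable.
arXiv:1709.10063, 2017. Extended abstract in \emph{Proc.\ IPEC 2017}, LIPIcs~89, 2:1--2:13.

\bibitem[AKKT21]{AKKT21}
V.~Arvind, J.~K\"obler, S.~Kuhnert, and J.~Tor\'an.
Parameterized complexity of small weight automorphisms and isomorphisms.
\emph{Algorithmica} 83, 2021.

\bibitem[AYZ95]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{J.~ACM} 42:844--856, 1995.

\bibitem[Bab81]{Ba81}
L.~Babai.
On the order of uniprimitive permutation groups.
\emph{Ann.\ of Math.} 113:553--568, 1981.

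\bibitem[Bab86]{Ba86}
L.~Babai.
On the length of subgroup chains in the symmetric group.
\emph{Comm.\ Algebra} 14:1729--1736, 1986.

\bibitem[Bab16]{Ba16}
L.~Babai.
Graph isomorphism in quasipolynomial time.
In \emph{Proc.\ STOC 2016}, 684--697. arXiv:1512.03547.

\bibitem[BL19]{BL19}
S.~Braunfeld and M.~C.~Laskowski.
Mutual algebraicity and cellularity.
arXiv:1911.06303, 2019.

\bibitem[CFI92]{CFI92}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica} 12:389--410, 1992.

\bibitem[DM96]{DM96}
J.~D.~Dixon and B.~Mortimer.
\emph{Permutation Groups}. Springer, 1996.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J.~Comput.\ Syst.\ Sci.} 63:512--530, 2001.

\bibitem[KKZ16]{KKZ16}
P.~Klav\'ik, D.~Knop, and P.~Zeman.
Graph isomorphism restricted by lists.
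arXiv:1607.03918, 2016.

\bibitem[KLRS96]{KLRS96}
E.~Kushilevitz, N.~Linial, Y.~Rabinovich, and M.~Saks.
Witness sets for families of binary vectors.
\emph{J.~Combin.\ Theory Ser.~A} 73:376--380, 1996.

\bibitem[LMS18]{LMS18}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Slightly superexponential parameterized problems.
\emph{SIAM J.~Comput.} 47:675--702, 2018.

\bibitem[Lub81]{Lub81}
A.~Lubiw.
Some NP-complete problems similar to graph isomorphism.
\emph{SIAM J.~Comput.} 10:11--21, 1981.

\bibitem[Luk82]{Luk82}
E.~M.~Luks.
Isomorphism of graphs of bounded valence can be tested in polynomial time.
\emph{J.~Comput.\ Syst.\ Sci.} 25:42--65, 1982.

\bibitem[Luk99]{Luk99}
E.~M.~Luks.
Hypergraph isomorphism and structural equivalence of Boolean functions.
In \emph{Proc.\ STOC 1999}, 652--658.

\bibitem[PS80]{PS80}
C.~E.~Praeger and J.~Saxl.
On the orders of primitive permutation groups.
\emph{Bull.\ London Math.\ Soc.} 12:303--307, 1980.

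\bibitem[Sch11]{Schw}
P.~Schweitzer.
Isomorphism of (mis)labeled graphs.
In \emph{Proc.\ ESA 2011}, LNCS~6942, 370--381.

\bibitem[Ser03]{Ser03}
\'A.~Seress.
\emph{Permutation Group Algorithms}. Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
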